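# A local limit theorem for the β-model, and the number of graphs and hypergraphs with irregular degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the point probabilities of the degree sequence in the graph and hypergraph β-models up to a factor $1+o(1)$, assuming only that the parameters are bounded above. The network may be sparse or dense, and degrees equal to 1 may coexist with polynomially large ones. As a consequence we obtain an asymptotic formula for the number of $s$-uniform hypergraphs with any degree sequence whose maximum $\Delta$ and sum $M$ satisfy $(s-1)!\,\Delta^s\le(1-\varepsilon)M^{s-1}$. This range is best possible in terms of $\Delta$ and $M$, including the constant. For graphs it is $\Delta^2\le(1-\varepsilon)M$. We also obtain the full joint law of the maximum likelihood estimator, with sharp criteria for its existence and uniform consistency.

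## 1. Introduction

Fix $s\ge2$. Hypergraphs are simple and $s$-uniform on $[n]$, and $e,f$ denote $s$-subsets of $[n]$. Write $x_i=\exp\beta_i$ and $x^e=\prod_{i\in e}x_i$. In the β-model [7, 23], each $e$ is an edge independently with probability $p_e=x^e/(1+x^e)$.

The degree vector $D$ is sufficient, and has means $\bar d_i(x)=\sum_{e\ni i}p_e$. If $\mathcal N(d)$ is the number of hypergraphs with degree sequence $d$, then
$$\mathbb P_x(D=d)=\mathcal N(d)\,\frac{x^d}{G(x)},\qquad G(y)=\prod_e(1+y^e).\tag{1}$$
Finding the sampling law behind all likelihood inference in the model is therefore the same problem as counting hypergraphs with given degrees. The maximum likelihood estimator (MLE) for data $d$ solves
$$\bar d_i(x)=d_i\qquad(1\le i\le n).\tag{2}$$
For $n>s$ there is at most one solution, by strict convexity in $\beta$.

Nandy and Bhattacharya [20] developed inference for this model when $|\beta_i|\le C$. That assumption forces every expected degree to have order $n^{s-1}$. We remove the lower bound on $\beta$ entirely, and find the whole law of $D$.

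### 1.1 Results

Let $d$ be a sequence of positive integers with maximum $\Delta$ and sum $M$ divisible by $s$. Call $d$ **$K$-bounded** if (2) has a solution $x\in(0,K]^n$. At this solution put
$$w_e=p_e(1-p_e),\qquad \kappa_{3,e}=w_e(1-2p_e),\qquad \kappa_{4,e}=w_e(1-6w_e).$$
Let $V=\sum_e w_e\mathbf 1_e\mathbf 1_e^{\top}$ be the Fisher information, and let $\gamma_{ef}=\mathbf 1_e^\top V^{-1}\mathbf 1_f$. Define
$$Q=\frac18\sum_e\kappa_{4,e}\gamma_{ee}^2-\frac1{24}\sum_{e,f}\kappa_{3,e}\kappa_{3,f}\big(3\gamma_{ee}\gamma_{ef}\gamma_{ff}+2\gamma_{ef}^3\big)+\sum_i\frac1{12d_i},$$
$$p^*(d)=\frac{s\,\mathrm e^{Q}}{\sqrt{\det V}}\prod_{i=1}^n\frac{d_i^{\,d_i+1/2}\,\mathrm e^{-d_i}}{d_i!}.$$

**Theorem 1.** Fix $s\ge2$ and $K\ge1$. As $M\to\infty$, uniformly over all $n$ and all $K$-bounded $d$,
$$\mathbb P_x(D=d)=\big(1+O(M^{-1/(3s)})\big)\,p^*(d),$$
where $x$ solves (2). Equivalently,
$$\mathcal N(d)=\big(1+O(M^{-1/(3s)})\big)\,p^*(d)\,\frac{G(x)}{x^d}.\tag{3}$$
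For $s=2$ we have $Q=O(1)$. For $s\ge3$ we have $Q=O(M^{-1/(3s)})$, so $Q$ can be omitted.

**Theorem 2.** Fix $s\ge 2$ and $\varepsilon\in(0,1)$. If $M$ is large and divisible by $s$, and
$$(s-1)!\,\Delta^s\le(1-\varepsilon)M^{s-1},$$
then $d$ is $\varepsilon^{-1/s}$-bounded. Hence (3) holds for every such sequence.

The factor $1-\varepsilon$ cannot be replaced by $1+\varepsilon$. Indeed, the constant sequence $d_i=\binom{n-1}{s-1}+s$ has no realization, yet $(s-1)!\,\Delta^s/M^{s-1}\to1$.

For the statistical statement, set $\hat\beta_i=-\infty$ (that is, $\hat x_i=0$) at isolated vertices. Compute the other coordinates of the MLE, and $p^*$, after deleting those vertices.

**Theorem 3.** Fix $s\ge2$ and $K\ge1$. Suppose that $\beta_i\le\log K$ for all $i$, and that $\bar M=\sum_i\bar d_i\to\infty$. With probability $1-o(1)$, uniformly in $n$ and $\beta$, the nonzero degrees form a $2K$-bounded sequence with sum of order $\bar M$, and
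$$\hat\beta_i-\beta_i=\log(D_i/\bar d_i)+O(\bar M^{-1/(5s)})\quad\text{for all $i$ with }D_i>0.$$
Consequently:

1. Outside an event of probability $o(1)$, the MLE is finite if and only if no vertex is isolated.
2. $\|\hat\beta-\beta\|_\infty\to0$ in probability if and only if $\max_i|D_i/\bar d_i-1|\to0$ in probability. In particular, $\min_i\bar d_i\gg\log n$ suffices.
3. Uniformly on a set of sequences $d$ of probability $1-o(1)$, with $\hat x=\hat x(d)$,
$$\mathbb P_x\big(\hat\beta=\hat\beta(d)\big)=(1+o(1))\,p^*(d)\,\frac{x^d/G(x)}{\hat x^d/G(\hat x)}.$$

Part 3 is a form of Barndorff-Nielsen's $p^*$ formula [1]. It gives the joint law of all $n$ coordinates in total variation, even when there are only $O(n)$ edges. The layers of the model in [20] are independent, so these results apply to it layer by layer.

As a check, take $s=3$ and $d\equiv1$. Then $\det V\to3\mathrm e^{-2}$ and $p^*(d)\sim\sqrt3\,\mathrm e^{1-n}$. This agrees with (1) and the exact count $n!/((n/3)!\,6^{n/3})$. The plain Gaussian approximation is wrong here by the factor $(\mathrm e/\sqrt{2\pi})^n$.

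### 1.2 Previous work

The main ranges in which $\mathcal N(d)$ was known asymptotically are the following.

| Case | Range | Authors |
|---|---|---|
| $s=2$ | $\Delta=o(M^{1/3})$ | McKay–Wormald [18] |
| $s=2$ | nearly regular | McKay–Wormald [17], Liebenau–Wormald [16] |
| $s=2$ | all $\beta_i=O(1)$ | Barvinok–Hartigan [2] |
| $s=2$ | all $\beta_i-\beta_j=O(1)$, degrees at least a power of $n$ | Isaev–McKay [13] |
| $s\ge3$ | $\Delta=o(M^{1/3})$ | Blinovsky–Greenhill [3] |
| $s\ge3$ | nearly regular | Kamčev–Liebenau–Wormald [15] |
| $s\ge3$ | all $\beta_i-\beta_j=O(1)$, sufficiently dense | Greenhill–Isaev–Makai–McKay [12] |

Each row requires either very small degrees or degrees that all have the same order. For fixed $s$, Theorem 1 covers all these ranges, after complementing when the density exceeds $1/2$. Some of the cited results have smaller error terms, allow $s$ to grow, or allow forbidden edges.

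Burstein and Rubin [4] give a recursive procedure for $0$–$1$ matrices with $\Delta=O(M^{1/2-\varepsilon})$, and indicate an extension to graphs. Gao and Wormald [11] treat certain sparse heavy-tailed sequences. Some of these have $\Delta\gg\sqrt M$ and are not covered here. Mehrdad [19] records the local limit theorem, and the enumeration of irregular sequences at intermediate densities, as open. For hypergraphs some hypothesis is to be expected, since deciding whether $\mathcal N(d)>0$ is NP-complete for $s=3$ [8].

On the statistical side, [20] proves convergence rates, finite-dimensional central limit theorems and testing results for bounded $\beta$. Shao et al. [22] treat a penalized MLE for sparse graphs, under conditions limiting the spread of the expected degrees. Feng et al. [9] study a subgraph-count estimator for sparse graphs. Vojnović and Wang [24] prove that the hypergraph MLE exists when all $p_e\in[\epsilon,1-\epsilon]$ and $\epsilon n^{s-1}\ge C\log n$.

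### 1.3 Method

We study the sum of $k$ independent copies of $D$, and prove an expansion in $1/k$ whose error is uniform down to $k=1$. Its coefficients need not be computed, because the classical limit $k\to\infty$ identifies them.

To obtain the expansion we sum out the vertices of small degree by a convergent series. The remaining variables are handled by a saddle-point integral, in the tradition of [17, 2]. The induction in Lemma 8 adapts the Shearer–Dobrushin argument for lattice gases; see [21]. Section 6.3 uses Chatterjee's second-order Poincaré argument [6].

## 2. Reduction to a uniform expansion

Unless stated otherwise, $c,C>0$ and implied constants depend only on $s$ and $K$. For $x\in(0,K]^n$ put
$$X=\sum_ix_i,\qquad \tau=X^{s-1},\qquad\delta=X^{-1/3}.$$
Let $\sigma_j$ be the $j$th elementary symmetric polynomial, with $\sigma_0=1$. For $y\ge0$ and $j\ge2$,
$$0\le\sigma_1(y)^j/j!-\sigma_j(y)\le\|y\|_\infty\,\sigma_1(y)^{j-1}.\tag{4}$$
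Since $\sum_i\bar d_i\le X^s$, we may always assume that $X$ is large. Then $p_e\asymp x^e$ and (4) give
$$\bar d_i(x)\asymp x_i\tau,\qquad \sum_i\bar d_i(x)\asymp X\tau=X^s.\tag{5}$$

In Sections 2, 5 and 6, $d$ is $K$-bounded and $x$ solves (2). Let $P_k$ be the probability that $k$ independent copies of $D$ sum to $kd$, so that
$$P_k=x^{kd}G(x)^{-k}\,[y^{kd}]\,G(y)^k.$$
Put $\varpi(m)=m^m\mathrm e^{-m}/m!$ and $\Lambda_k=\log P_k-\sum_i\log\varpi(kd_i)$.

**Proposition 4.** For all $k\ge1$ we have $P_k>0$ and
$$|\Lambda_k-\lambda_0k-\lambda_1-\lambda_2/k|\le C\delta/k,$$
where the reals $\lambda_0,\lambda_1,\lambda_2$ depend on $d$ but not on $k$, and $|\lambda_2|\le CX/\tau$.

*Proof of Theorem 1.* Fix $d$ and let $k\to\infty$. Write $\theta_e=\sum_{i\in e}\theta_i$. The characteristic function of $D-d$ has modulus one only when every $\theta_e\in2\pi\mathbb Z$. On the torus these are the $s$ points $(2\pi j/s)\mathbf 1$, and they contribute equally because $s\mid M$. Laplace's method in fixed dimension gives the classical Edgeworth expansion
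$$\log P_k=\log\frac{s}{\sqrt{(2\pi k)^n\det V}}+\frac{\mathbb Ef_4-\frac12\mathbb Ef_3^2}{k}+o(1/k),$$
where $f_j=\frac1{j!}\sum_e\kappa_{j,e}\theta_e^j$ and $\theta$ is centered Gaussian with covariance $V^{-1}$. By the formulas of Wick and Stirling,
$$\Lambda_k=\lambda^*+Q/k+o(1/k),\qquad \lambda^*=\log s-\tfrac12\log\det V+\tfrac12\sum_i\log d_i .$$
No uniformity in $d$ is needed here. Comparison with Proposition 4 gives $\lambda_0=0$, $\lambda_1=\lambda^*$ and $|\lambda_2-Q|\le C\delta$.

Now take $k=1$ in Proposition 4 to get $\Lambda_1=\lambda^*+Q+O(\delta)$. Also $Q=O(X^{2-s}+\delta)$. Since $M\asymp X^s$, the theorem follows. ∎

## 3. Derivative bounds and coercivity

Let $\mu$ be a positive probability vector on a finite set $J$, and put $\|z\|^2=\sum_j\mu_j|z_j|^2$. Say that a function $f$ has **size $B$** on a domain if
$$|\partial^\alpha f|\le B\prod_{j:\alpha_j>0}\mu_j\qquad\text{for all }|\alpha|\le5 .$$
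Summing over indices gives, for $r\le5$,
$$|\nabla^rf[z,\dots,z]|\le CB\|z\|_\infty^r,\quad |\nabla^2f[v,v]|\le2B\|v\|^2,\quad|\nabla^3f[z,v,v]|\le CB\|z\|_\infty\|v\|^2.\tag{6}$$
On a convex domain containing $z$ and $z_j\mathbf e_j$ we also have
$$|\partial_jf(z)-\partial_jf(z_j\mathbf e_j)|\le B\mu_j\|z\|.\tag{7}$$

Let $|\cdot|_{\mathbb T}$ denote distance to $2\pi\mathbb Z$, and put
$$\operatorname{dist}(\theta)^2=\min_{\omega\in(2\pi/s)\mathbb Z}\ \sum_j\mu_j|\theta_j-\omega|_{\mathbb T}^2 .$$

**Lemma 5.** Suppose $\mu_j\le1/(50s^4)$ for all $j$ in a set $H\subseteq J$. Let $I_1,\dots,I_s$ be independent with law $\mu$, and let $\mathcal E$ be the event that no element of $H$ is repeated. Then
$$\mathbb E\big[(1-\cos(\theta_{I_1}+\dots+\theta_{I_s}))\,1_{\mathcal E}\big]\ge c\operatorname{dist}(\theta)^2 .$$

*Proof.* Let $\epsilon^2=\mathbb E|\sum_a\theta_{I_a}|_{\mathbb T}^2$. Resampling $I_1$ and using the triangle inequality in $L^2$ gives $\mathbb E|\theta_{I_1}-\theta_{I_2}|_{\mathbb T}^2\le4\epsilon^2$. So some real $b$ has $\mathbb E|\theta_{I_1}-b|_{\mathbb T}^2\le4\epsilon^2$. Then $|sb|_{\mathbb T}\le(2s+1)\epsilon$, so $b$ is within $3\epsilon$ of $(2\pi/s)\mathbb Z$. Hence $\operatorname{dist}(\theta)\le5\epsilon$.

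For the minimizing $\omega$ we have $|\sum_a\theta_{I_a}|^2_{\mathbb T}\le s\sum_a|\theta_{I_a}-\omega|_{\mathbb T}^2$. Given any one $I_a$, the event $\mathcal E$ fails with probability at most $1/(50s^2)$. So its complement contributes at most $\operatorname{dist}(\theta)^2/50$ to $\epsilon^2$. Finally, use $1-\cos t\ge2|t|_{\mathbb T}^2/\pi^2$. ∎

**Lemma 6.** Let the real function $S$ have size $C_0B$ on $[-c_1,c_1]^J$. Suppose $\nabla^2S[v,v]\ge c_0B\|v\|^2$ there, and $|\partial_jS(0)|\le\epsilon B\mu_j$ for all $j$. If $\epsilon$ is small enough, then $S$ has a critical point with $\|\xi\|_\infty\le C\epsilon<c_1$. The constants depend only on $c_0,c_1,C_0$.

*Proof.* Let $\xi$ minimize $S$ on the cube. From $S(\xi)\le S(0)$ we get $\|\xi\|\le2\epsilon/c_0$. By (7), $\partial_jS(\xi)=a_j\xi_j+O(\epsilon B\mu_j)$ with $a_j\ge c_0B\mu_j$. Minimality gives $\xi_j\partial_jS(\xi)\le0$. Hence $|\xi_j|\le C\epsilon$, and $\xi$ is interior. ∎

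**Corollary 7.** Let $x'\in(0,K]^n$ have large sum, and suppose $|d_i/\bar d_i(x')-1|\le\epsilon$ for all $i$. If $\epsilon$ is small, then (2) has a solution with $x_i=(1+O(\epsilon))x_i'$.

*Proof.* Apply Lemma 6 to $\log G(x'\mathrm e^{\xi})-d\cdot\xi$, with $\mu_i\propto x'_i$ and $B=(\sum x_i')^s$. The Hessian bound follows from Lemma 5 with $H=J=[n]$, on letting $\theta\to0$. ∎

## 4. Summing out small degrees

In this section all constants are absolute. Let $L$ be a finite nonempty set and let $(d_i)_{i\in L}$ be positive integers, all at most a large number $\rho$. Put $N=\sum_Ld_i$ and $N_*=\max(N,\rho)$.

Let $R=\sum_{\alpha\ne0}r_\alpha y^\alpha$ be a symmetric formal power series in $(y_i)_{i\in L}$. For a tuple $a=(a_1,\dots,a_j)$ of positive integers, let $r_a$ be the coefficient of $y_{i_1}^{a_1}\cdots y_{i_j}^{a_j}$ with distinct indices. We work in the complex Banach space with norm
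$$\|R\|_*=\sum_{j\le |L|}\ \sum_{a=(a_1,\dots,a_j)}|a|\,8^{|a|}N_*^{\,j-1}\rho^{|a|-j}\,|r_a| .$$
Write $R_v(y)=R(vy)$. Let $(m)_\alpha$ denote a product of falling factorials. If $\mathrm e^{kR}=\sum c_\alpha y^\alpha$, define
$$F_k(R)=\sum_{\alpha\le kd}c_\alpha\frac{(kd)_\alpha}{k^{|\alpha|}},\qquad \widetilde F_k(R)=\sum_{\alpha\le kd}c_\alpha\frac{(kd)_\alpha N^{|\alpha|}}{(kN)_{|\alpha|}} .$$
For any $t\neq0$ and any one-variable power series $\phi$, the multinomial theorem gives
$$[y^{kd}]\,\mathrm e^{kt\sigma_1(y)+kR}=\frac{(kt)^{kN}}{(kd)!}F_k(R_{1/t}),\tag{8}$$
$$[y^{kd}]\,\phi(\sigma_1(y))\,\mathrm e^{kR}=\frac{(kN)!}{(kd)!}\,[y_0^{kN}]\,\phi(y_0)\widetilde F_k(R_{y_0/N}).\tag{9}$$

**Lemma 8.** On the ball $\|R\|_*<1$ there are holomorphic functions $\log F_k$ and $\Phi_0,\Phi_1,\Phi_2$, real for real $R$, such that for all $k\ge1$
$$|\log F_k|\le kN\|R\|_*,\qquad|\Phi_l|\le CN\rho^{-l}\|R\|_*,$$
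$$|\log F_k-k\Phi_0-\Phi_1-\Phi_2/k|\le CN\rho^{-3}k^{-2}\|R\|_*.$$

*Proof.* We treat $h=1/k$ as a complex variable. Put $[m]_\alpha=\prod_l\prod_{r=0}^{\alpha_l-1}(m_l-rh)$, and let $\mathcal L_m$ be the linear map $y^\alpha\mapsto[m]_\alpha$. Checking on monomials,
$$\mathcal L_m(f)=\mathcal L_{m-h\mathbf e_i}(f+h\,\partial_if),\qquad\mathcal L_m(y^\alpha f)=[m]_\alpha\,\mathcal L_{m-h\alpha}(f).$$
For $\nu\in\mathbb Z_{\ge0}^L$ define formal power series in $u$ by
$$F(\nu)=\mathcal L_{d-h\nu}\big(\mathrm e^{R(uy)/h}\big),\qquad q_i(\nu)=F(\nu+\mathbf e_i)/F(\nu).$$
The two identities give
$$q_i(\nu)=1-\sum_{\alpha:\,\alpha_i\ge1}\alpha_ir_\alpha u^{|\alpha|}\,[d-h\nu-h\mathbf e_i]_{\alpha-\mathbf e_i}\frac{F(\nu+\alpha)}{F(\nu)},\tag{10}$$
$$hu\,\partial_u\log F(0)=\sum_\alpha|\alpha|\,r_\alpha u^{|\alpha|}\,[d]_\alpha\frac{F(\alpha)}{F(0)}.\tag{11}$$
The ratio $F(\nu+\alpha)/F(\nu)$ is a product of $|\alpha|$ factors $q_l(\nu+\alpha')$ with $\alpha'+\mathbf e_l\le\alpha$. By induction on the power of $u$, every coefficient in (10) and (11) is a polynomial in $h$.

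For $g=\sum g_ju^j$ put $|g|_m=\sum_{j\le m}2^j|g_j|$. This seminorm is submultiplicative. We claim that $|q_i(\nu)|_m\le2$ in each of two situations:

- (a) $h=1/k$ for an integer $k\ge1$, and $\nu+\mathbf e_i\le kd$;
- (b) $|h|\le\rho/T$ for an integer $T\ge1$, and $|\nu|+m\le T$.

We use induction on $m$; the case $m=0$ is clear. In (10) only terms with $|\alpha|\le m$ matter, and their ratios are needed only to order $m-|\alpha|$. In (a), a term also vanishes unless $\nu+\alpha\le kd$. So in both situations the induction hypothesis bounds the ratio by $2^{|\alpha|}$.

Each linear factor in the bracket has modulus at most $2\rho$. For each $l\ne i$ in the support of $\alpha$, the first factor has modulus at most $b_l$, where $b_l=d_l$ in (a) and $b_l=d_l+|h|\nu_l$ in (b). In both cases $\sum_lb_l\le2N_*$. Listing the support with $i$ first, we obtain
$$|q_i(\nu)-1|_m\le\sum_j\sum_aa_1|r_a|\,4^{|a|}(2N_*)^{j-1}(2\rho)^{|a|-j}\le\|R\|_*<1 .$$
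This proves the claim.

The same estimate bounds $|\cdot|_T$ of (11) by $N\|R\|_*$. Let $g_T(h)=\sum_lg_{T,l}h^l$ be the coefficient of $u^T$ in $h\log F(0)$. We have shown that
$$|g_T(h)|\le2^{-T}N\|R\|_*\qquad\text{if }h=1/k\text{ or }|h|\le\rho/T.$$
For $h=1/k$, the series $F(0)$ is a polynomial in $u$ with value $F_k(R)$ at $u=1$. Hence $k\sum_Tg_T(1/k)$ is a logarithm of $F_k(R)$.

Cauchy's estimate gives $|g_{T,l}|\le2^{-T}N\|R\|_*(T/\rho)^l$. For $h=1/k$ it follows that
$$\Big|g_T(h)-\sum_{l\le2}g_{T,l}h^l\Big|\le C2^{-T}N\|R\|_*(Th/\rho)^3.$$
Indeed, if $Th/\rho\le1/2$ we sum the tail, and otherwise we bound the four terms separately.

Put $\Phi_l=\sum_Tg_{T,l}$ and sum over $T$. All these series are uniformly convergent sums of real polynomials in the coefficients of $R$. So they are holomorphic, and real for real $R$. ∎

**Lemma 9.** Suppose $N\ge\rho$. On a ball $\|R_8\|_*<\epsilon_0$ of absolute radius there are holomorphic functions $\widetilde\Phi_0,\widetilde\Phi_1,\widetilde\Phi_2$, real for real $R$, with $|\widetilde\Phi_l|\le CN\rho^{-l}\|R_8\|_*$ and
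$$\widetilde F_k=\exp\Big(k\widetilde\Phi_0+\widetilde\Phi_1+\widetilde\Phi_2/k+O\big(N\rho^{-3}k^{-2}+(kN)^{-1}\big)\Big)\qquad(k\ge1).$$

*Proof.* Put $m=kN$ and $\epsilon=\|R_8\|_*$. The Gamma integral gives, term by term,
$$\widetilde F_k(R)=m\,\varpi(m)\int_0^\infty r^m\mathrm e^{m(1-r)}F_k(R_{1/r})\,dr .$$
For $|r|\ge1/8$ let $\psi(r)=m^{-1}\log F_k(R_{1/r})$, so that $|\psi|\le\epsilon$. The function $r^mF_k(R_{1/r})$ is a polynomial in $r$. By the maximum principle its modulus is at most $8^{-m}\mathrm e^{\epsilon m}$ for $|r|\le1/8$. So for small $\epsilon_0$, the range $|r-1|\ge1/10$ contributes $O(\mathrm e^{-cm})$.

Put $\varphi(r)=\log r+1-r+\psi(r)$. By Rouché's theorem, $\varphi'$ has a unique zero $r_*$ with $|r_*-1|<1/4$. It satisfies $r_*=1+O(\epsilon)$ and $\varphi(r_*)=O(\epsilon)$.

Translate the segment $[0.9,1.1]$ by $r_*-1$. The two connecting pieces contribute $O(\mathrm e^{-cm})$. On the new segment $\operatorname{Re}\varphi''\le-1/2$, and the higher derivatives are bounded. The one-dimensional Laplace method [5] and Stirling's formula now give, with $h=1/k$,
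$$\widetilde F_k=\exp\big(kN\,\mathcal S_h[\psi]+O(1/m)\big),\qquad\mathcal S_h[\psi]=\varphi(r_*)-\frac h{2N}\log(-\varphi''(r_*)).$$

Regard $\psi$ as a variable in a small ball of bounded holomorphic functions on $|r-1|<1/2$. For $|h|\le\rho\le N$, the functional $\mathcal S_h[\psi]$ is jointly holomorphic, is uniformly Lipschitz in $\psi$, and vanishes at $\psi=0$. By Lemma 8, our particular $\psi$ satisfies
$$\psi=\psi_0+h\psi_1+h^2\psi_2+O((h/\rho)^3),\qquad\psi_l(r)=\Phi_l(R_{1/r})/N=O(\epsilon\rho^{-l}).$$
The function $h\mapsto N\mathcal S_h[\psi_0+h\psi_1+h^2\psi_2]$ is holomorphic and $O(N\epsilon)$ on $|h|\le\rho$. Let $\widetilde\Phi_l$ be its Taylor coefficients, and apply Cauchy's estimate. ∎

## 5. An integral in $O(X)$ variables

We return to a $K$-bounded sequence. We choose a small constant $c_1\le1/s$, then a smaller constant $\eta$, and then take $X$ large. Until $\eta$ is fixed in Section 6.1, constants do not depend on $\eta$, except in $O_\eta$.

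Put
$$\rho=\eta\tau,\qquad L=\{i:d_i\le\rho\},\qquad H=[n]\setminus L,\qquad N=\sum_{i\in L}d_i .$$
By (5), $x_i\le C\eta$ on $L$. There are two cases.

- **Case A: $N\ge\rho$.** We merge $L$ into a new vertex $0$. Put $J=H\cup\{0\}$, $x_0=\sum_Lx_i$, $d_0=N$ and $A=\sum_{j=1}^s\sigma_{s-j}(y_H)\,y_0^j/j!$.
- **Case B: $N<\rho$.** Here $\sum_Lx_i\le C\eta$. Put $J=H$ and $A=0$.

In both cases let $\mu_j=x_j/\sum_{l\in J}x_l$. Then
$$M\mu_j\asymp d_j\ge\eta\tau\quad(j\in J),\qquad |J|\le CX/\eta,\qquad\mu_j\le C/X\quad(j\in H).\tag{12}$$
Let $G_H=\prod_{e\subseteq H}(1+y^e)$ and $\mathcal G=G_H\,\mathrm e^A$. We regard these as functions of $\zeta=\xi+\mathrm i\theta\in\mathbb C^J$, where $y_j=x_j\mathrm e^{\zeta_j}$. We always assume $\|\xi\|_\infty\le c_1$.

**Proposition 10.** There is a real $a_0$, independent of $k$, such that for every such $\xi$
$$\frac{P_k}{\prod_{i=1}^n\varpi(kd_i)}=\frac{\mathrm e^{a_0k}}{\prod_{j\in J}\varpi(kd_j)}\int_{[-\pi,\pi]^J}\mathcal G^k\,\mathrm e^{-k\sum_Jd_j\zeta_j}\,\mathcal F_k(\zeta)\,\frac{d\theta}{(2\pi)^{|J|}} .\tag{13}$$
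The integrand is $2\pi$-periodic in each $\theta_j$ and invariant under $\theta\mapsto\theta+(2\pi/s)\mathbf 1$. We have $|\mathcal F_k|\le\mathrm e^{C\eta kM}$ for all $\theta$. On $\|\theta\|\le c_1$,
$$\mathcal F_k=\exp\big(k\Psi_0+\Psi_1+\Psi_2/k+O_\eta(1/(kX))\big),$$
where $\Psi_l$ is holomorphic, independent of $k$, real for real $\zeta$, and of size $C\eta M\rho^{-l}$.

*Proof.* If $L$ is empty, take $\mathcal F_k=1$. Otherwise, as a formal series in $y_L$,
$$\log\frac G{G_H}=\sum_{j=1}^s\sum_{b\ge1}\frac{(-1)^{b-1}}b\,\sigma_{s-j}(y_H^b)\,\sigma_j(y_L^b),\tag{14}$$
where powers of vectors are taken coordinatewise. Define $R$ and $\mathcal F_k$ as follows.

- In Case A, let $R$ be (14) minus $A|_{y_0=\sigma_1(y_L)}$, and put $\mathcal F_k=\widetilde F_k(R_{y_0/N})$.
- In Case B, put $t=\sigma_{s-1}(y_H)$. Let $R$ be (14) minus $t\sigma_1(y_L)$, and put $\mathcal F_k=(t/\tau)^{kN}F_k(R_{1/t})$. This is a polynomial in $t$.

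Extract the coefficient of $y_L^{kd_L}$ from $G^k$ by (9) or (8), and apply Cauchy's formula in $y_J$. Up to factors $\mathrm e^{\mathrm{const}\cdot k}$, the prefactors $(kN)!/(kd_L)!$ and $(k\tau)^{kN}/(kd_L)!$ equal $\varpi(kN)^{-1}\prod_L\varpi(kd_i)$ and $\prod_L\varpi(kd_i)$ respectively. This proves (13).

All monomials of $R$, $A$ and $G_H$ have total degree divisible by $s$. Hence every monomial of $\mathcal G^k\mathcal F_k$ has degree congruent to $k\sum_Jd_j$ modulo $s$. This gives the invariance.

Next we bound $R$. Let $a$ have $j$ parts. Then $r_a=0$ unless $j\le s$ and $|a|\ge2$. In Case A we also need $|a|>j$, because the multilinear terms cancel.

The function $\sigma_{s-j}(y_H^b)$ has size $C^bX^{s-j}$. Indeed, $\sum_H|y_i|^b\le C^bX$, and differentiating in $\zeta_i$ keeps only terms containing $y_i^b$, whose modulus is at most $C^bX\mu_i$. It follows that $r_a$ has size $C^{|a|}X^{s-j}$. For $|v|\le C/\tau$, its contribution to $\|R_v\|_*$ is therefore at most
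$$C^{|a|}\Big(\frac{N_*}{X\tau}\Big)^{j-1}\eta^{|a|-j}.$$
The ratio $N_*/(X\tau)$ is at most $C$ in Case A and at most $\eta$ in Case B. At most $2^m$ tuples have $|a|=m$. So $\|R_v\|_*\le C\eta$ in both cases.

In Case B, $t$ has size $C\tau$ and $\sigma_{s-1}(x_H)\asymp\tau$. Fix $c_1$ so small that $\operatorname{Re}t\ge c\tau$ on $\|\theta\|\le c_1$. There $\log(t/\tau)$ has size $C$.

Take $v=8y_0/N$ in Case A and $v=1/t$ in Case B. On $\|\theta\|\le c_1$, the same summation gives
$$\|\partial_\zeta^\alpha(R_v)\|_*\le C\eta\prod_{i\in H:\,\alpha_i>0}\mu_i\qquad(|\alpha|\le5).$$
Let $\Psi_l=\widetilde\Phi_l(R_{y_0/N})$ in Case A. In Case B let $\Psi_l=\Phi_l(R_{1/t})$, with $N\log(t/\tau)$ added to $\Psi_0$.

By Cauchy's estimate, the derivatives of $\Phi_l$ and $\widetilde\Phi_l$ up to order five are $O(N\rho^{-l})$ on the balls of half the radius. The chain rule now gives the stated sizes. In Case A the factor $\mu_0$ comes from $N\le CM\mu_0$. In Case B the added term has size $CN\le C\eta M$. The remainders in Lemmas 8 and 9 are $O_\eta(1/(kX))$, since $N\le CX\tau$ and $\tau\ge X$.

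It remains to bound $|\mathcal F_k|$ for all $\theta$. In Case A, Lemma 9 applies for all $\theta$. In Case B, hold $R$ fixed and apply Lemma 8 on the circle $|t|=C\tau$. The maximum principle in $t$ gives $|\mathcal F_k|\le\mathrm e^{CkN}\le\mathrm e^{C\eta kM}$. ∎

## 6. Proof of Proposition 4

### 6.1 The saddle point

Put $S=\log\mathcal G-\sum_Jd_j\zeta_j+\Psi_0$. For $\|\theta\|_\infty\le c_1$, the derivatives of $\log(1+y^e)$ up to order five are $O(x^e)$. So $S$ has size $CM$ there.

For real $\xi$, let $w_e(\xi)$ be the edge variances at $y=x\mathrm e^\xi$, and put
$$\chi_0(\theta)=\sum_{e\subseteq H}w_e(\xi)(1-\cos\theta_e)+A(\xi)-\operatorname{Re}A(\xi+\mathrm i\theta).$$
This function has size $CM$ on $\mathbb R^J$, and $\nabla^2\chi_0(0)=\nabla^2\log\mathcal G(\xi)$. Moreover,
$$|\mathcal G(\xi+\mathrm i\theta)|\le\mathcal G(\xi)\,\mathrm e^{-\chi_0(\theta)},\qquad\chi_0(\theta)\ge cM\operatorname{dist}(\theta)^2.\tag{15}$$
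The first bound follows from $|1-p+p\mathrm e^{\mathrm it}|^2=1-2p(1-p)(1-\cos t)$. The second follows from Lemma 5. Indeed, the terms of $\chi_0$ correspond to the multisets in its event $\mathcal E$, with coefficients comparable to $M$ times their probabilities.

By (6) and (15), for small $\eta$ we have $\nabla^2S[v,v]\asymp M\|v\|^2$ on the real cube $\|\xi\|_\infty\le c_1$.

Next, $\partial_j\log\mathcal G(0)=d_j+O(\eta M\mu_j)$ for every $j\in J$. In Case A this follows from $p_e=(1+O(\eta))x^e$ for $e\not\subseteq H$, and from (4) applied to $x_L$. In Case B, the edges meeting $L$ contribute only $O(\eta x_jX^{s-2})$ to $d_j$.

Lemma 6 therefore gives a real critical point $\xi$ of $S$, independent of $k$. We use this $\xi$ in (13), and write $\mathsf S=\nabla^2S(\xi)$.

Let $I(\theta)$ be the integrand in (13) divided by $\exp(kS(\xi)+\Psi_1(\xi)+\Psi_2(\xi)/k)$. Put $\Omega=\{\theta\in[-\pi,\pi]^J:\|\theta\|\le c_1\}$. On $\Omega$ define
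$$\chi(\theta)=\chi_0(\theta)+(\Psi_0+\Psi_1/k)(\xi)-\operatorname{Re}(\Psi_0+\Psi_1/k)(\xi+\mathrm i\theta).$$
This function is even, vanishes at $0$, and has size $CM$. By (6), (15) and Proposition 10, we can now fix $\eta=\eta(s,K)$ so small that
$$|I|\le C\mathrm e^{-k\chi}\ \text{ and }\ \chi\ge cM\|\theta\|^2\ \text{ on }\Omega,\qquad|I|\le\mathrm e^{-ckM}\ \text{ if }\operatorname{dist}(\theta)>c_1 .\tag{16}$$
From now on constants may depend on $\eta$. Thus $|J|\le CX$ and $M\mu_j\ge c\tau$. The functions $\Psi_1$ and $\Psi_2$ have sizes $CX$ and $CX/\tau$.

### 6.2 Localization

Put
$$\ell=\log(kX),\qquad Z=(2\pi/k)^{|J|/2}(\det\mathsf S)^{-1/2},\qquad\mathcal C_b=\{\|\theta\|_\infty\le b/\sqrt{k\tau}\}.$$
Call a contribution *negligible* if it is $O(Z/(kX))$.

We have $Z\ge(CkM)^{-CX}$ and $M\ge cX^2$. So by (16) the region $\operatorname{dist}(\theta)>c_1$ is negligible. The rest of the torus consists of $s$ disjoint translates of $\Omega$, which contribute equally. We show that $\Omega\setminus\mathcal C_{\ell^3}$ is negligible.

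Let $\mathcal B=\{\theta\in\Omega:\|\theta\|^2\le\ell/(k\tau)\}$. Splitting the bound $\chi\ge cM\|\theta\|^2$ into two halves gives
$$\int_{\Omega\setminus\mathcal B}\mathrm e^{-k\chi}\le\mathrm e^{-c\ell X}C^{|J|}Z,$$
which is negligible.

Let $Y=\int_\Omega\mathrm e^{-k\chi}$ and $b\ge\ell$. Suppose $\theta\in\mathcal B$ has $|\theta_j|>b/\sqrt{k\tau}$, and put $\theta'=\theta-\theta_j\mathbf e_j$. Then $\|\theta\|\le|\theta_j|/\sqrt\ell$. Integrating (7) in the $j$th coordinate gives
$$\chi(\theta)-\chi(\theta')\ge\chi(\theta_j\mathbf e_j)-CM\mu_j|\theta_j|\,\|\theta\|\ge cM\mu_j\theta_j^2\ge cb^2/k.$$
On the other hand, for $|v|\le1/(kM)$ the point $\theta'+v\mathbf e_j$ lies in $\Omega$, and $k\chi(\theta'+v\mathbf e_j)\le k\chi(\theta')+C$. Integrating over $\theta'$ and summing over $j$ gives
$$\int_{\mathcal B\setminus\mathcal C_b}\mathrm e^{-k\chi}\le CkMX\,\mathrm e^{-cb^2}\,Y.\tag{17}$$

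On $\mathcal C_\ell$, evenness and (6) give
$$k\chi(\theta)=\tfrac k2\theta^\top\mathsf S\theta+O\big(X\|\theta\|_\infty^2+kM\|\theta\|_\infty^4\big)=\tfrac k2\theta^\top\mathsf S\theta+O(\ell^4).$$
Together with (17) for $b=\ell$, this yields $Y\le\mathrm e^{C\ell^4}Z$. Now (17) with $b=\ell^3$ shows that $\mathcal B\setminus\mathcal C_{\ell^3}$ is negligible.

### 6.3 The central integral

Write $\theta=g/\sqrt k$. With all derivatives taken at $\xi$, define the real polynomials
$$U=-\tfrac16\nabla^3S[g,g,g]+\nabla\Psi_1[g],\qquad W=\tfrac1{24}\nabla^4S[g,g,g,g]-\tfrac12\nabla^2\Psi_1[g,g].$$
They do not depend on $k$. On $\mathcal C_{\ell^3}$, Taylor's theorem gives
$$I(\theta)=\exp\big(-\tfrac12g^\top\mathsf Sg+\mathrm iU/\sqrt k+W/k+O(\delta/k)\big).\tag{18}$$
Indeed, by (6) the remainder is at most a constant times
$$kM\|\theta\|_\infty^5+X\|\theta\|_\infty^3+\frac X{k\tau}\|\theta\|_\infty+\frac1{kX}\le\frac{C\ell^{15}}{k\sqrt{kX}} .$$

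Now let $g=\mathsf S^{-1/2}z$, with $z$ standard Gaussian. Then $\operatorname{Var}g_j\le C/(M\mu_j)\le C/\tau$. Hence $\mathbb E\|g\|_\infty^p\le C_p(\log X/\tau)^{p/2}$, and the event $\mathcal A=\{g/\sqrt k\in\mathcal C_{\ell^3}\}$ fails with probability $O(1/(kX))$. The size bounds give
$$|\partial_jU|\le CM\mu_j\big(g_j^2+\|g\|^2+1/\tau\big),\qquad|\partial_jW|\le CM\mu_j\big(\|g\|_\infty^3+\|g\|_\infty/\tau\big).$$
For any $f$ we have $|\nabla_zf|^2\le C\sum_j(\partial_jf)^2/(M\mu_j)$. Also $\|\nabla_z^2U\|_{\rm op}\le C\|g\|_\infty$ by (6). The Minkowski, Hölder and Gaussian Poincaré inequalities now give
$$\mathbb EU^2+(\mathbb E|\nabla_zU|^4)^{1/2}+|\mathbb EW|\le CX/\tau\le C,\tag{19}$$
$$\operatorname{Var}W+(\mathbb E\|\nabla_z^2U\|_{\rm op}^4)^{1/2}\le C(\log X)^3/X\le\delta^2 .\tag{20}$$

We first replace $W$ by its mean. A Gaussian polynomial of degree at most four deviates from its mean by $v$ standard deviations with probability at most $C\mathrm e^{-c\sqrt v}$ [14, Theorem 6.7]. So $|W-\mathbb EW|>k$ has probability at most $C\exp(-c(kX)^{1/6})$. On $\mathcal A$ we have $|W|/k\le C\ell^{12}$. When $|W-\mathbb EW|\le k$ we use the mean value theorem and (20). Together these give
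$$\mathbb E\big[1_{\mathcal A}\,|\mathrm e^{W/k}-\mathrm e^{\mathbb EW/k}|\big]\le C\delta/k.\tag{21}$$

Next, $U$ is odd, so $\mathbb EU=0$. With $z'$ an independent copy of $z$, put
$$\Gamma(z)=\int_0^1\mathbb E_{z'}\Big[\nabla_zU(z)\cdot(\nabla_zU)\big(uz+\sqrt{1-u^2}\,z'\big)\Big]du .$$
The Gaussian covariance identity states that $\mathbb E[Uf(U)]=\mathbb E[\Gamma f'(U)]$ for smooth $f$ with bounded derivative [6]. In particular $\mathbb E\Gamma=\mathbb EU^2$. The Poincaré and Cauchy–Schwarz inequalities give
$$\operatorname{Var}\Gamma\le4(\mathbb E|\nabla_zU|^4)^{1/2}(\mathbb E\|\nabla_z^2U\|_{\rm op}^4)^{1/2}\le C\delta^2.$$
Hence $\phi(v)=\mathbb E\mathrm e^{\mathrm ivU}$ satisfies $\phi'(v)=-v\,\mathbb EU^2\,\phi(v)+O(|v|\delta)$. Integrating,
$$\phi(k^{-1/2})=\exp\big(-\mathbb EU^2/(2k)\big)+O(\delta/k).\tag{22}$$

Combining Section 6.2 with (18), (19), (21) and (22), we obtain
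$$\int_{[-\pi,\pi]^J}I(\theta)\,d\theta=sZ\exp\Big(\frac{\mathbb EW-\frac12\mathbb EU^2+O(\delta)}k\Big).$$
By (12) and Stirling's formula,
$$-\sum_{j\in J}\log\varpi(kd_j)=\sum_{j\in J}\Big(\tfrac12\log(2\pi kd_j)+\frac1{12kd_j}\Big)+O(\delta/k).$$
Insert both into (13). The powers of $k$ cancel, and Proposition 4 follows with
$$\lambda_2=\Psi_2(\xi)+\mathbb EW-\tfrac12\mathbb EU^2+\sum_{j\in J}\frac1{12d_j}=O(X/\tau).\qquad∎$$

## 7. Proof of Theorem 2

Put $K=\varepsilon^{-1/s}$, $\kappa=1+\varepsilon$ and $p(v)=v/(1+v)$. Define $\Delta_*\ge\Delta$ by $(s-1)!\,\Delta_*^s=(1-\varepsilon)M^{s-1}$, so that $\Delta_*\to\infty$.

Since every $d_i\ge1$, the function $\log G(x)-\sum d_i\log x_i$ attains its minimum on $(0,K]^n$. At a minimizer $x$, let $T=\{i:x_i=K\}$. Then $\bar d_i=d_i$ off $T$, and $\bar d_i\le d_i$ on $T$. It suffices to show that $T$ is empty.

Suppose it is not. By symmetry, $\bar d_i$ has a common value $\bar\Delta\le\Delta_*$ on $T$. Put
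$$\Sigma=\sum_{(i_2,\dots,i_s)\in[n]^{s-1}}p(Kx_{i_2}\cdots x_{i_s})\asymp X^{s-1}.$$
Tuples with a repeated index, or containing a given vertex, contribute $O(X^{s-2})$. So $\Sigma=(s-1)!\,\bar\Delta+O(X^{s-2})$. This implies $X^{s-1}=O(\Delta_*)$, and therefore
$$\Sigma=(s-1)!\,\bar\Delta+o(\Delta_*).$$
Since $p(K^s)=1/\kappa$, we also have $|T|\le(\kappa\Sigma)^{1/(s-1)}$.

The function $\phi(v)=\log(1+K^{-s}\mathrm e^v)$ is convex. For $v_a\ge0$ with sum $v$, this gives $\sum_a\phi(v-v_a)\le(s-1)\phi(v)+\phi(0)$. Taking $v_a=\log(K/x_{i_a})$ yields
$$p(x_{i_1}\cdots x_{i_s})^{s-1}\le\kappa\prod_{a=1}^sp\Big(K\prod_{b\ne a}x_{i_b}\Big).$$

The Loomis–Whitney inequality [10] states that $\sum\prod_ag_a^{1/(s-1)}\le\prod_a(\sum g_a)^{1/(s-1)}$, where $g_a\ge0$ is a function of the $s-1$ coordinates other than the $a$th. Summing the last display over all tuples therefore gives
$$(s-1)!\sum_i\bar d_i\le(\kappa\Sigma)^{1/(s-1)}\,\Sigma.$$
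Hence
$$M\le\sum_i\bar d_i+|T|(\Delta_*-\bar\Delta)\le(\kappa\Sigma)^{\frac1{s-1}}\Big(\frac\Sigma{(s-1)!}+\Delta_*-\bar\Delta\Big)\le(1+o(1))(1-\varepsilon^2)^{\frac1{s-1}}M .$$
This is impossible for large $M$. ∎

## 8. Proof of Theorem 3

Here $x$ is the true parameter, so $\bar M\asymp X^s$. Let $L=\{i:x_i\le X^{-1/2}\}$ and $H=[n]\setminus L$. Put $x_i'=x_i$ on $H$, and $x'_i=x_iD_i/\bar d_i$ on $L$. Each of the following has probability $1-o(1)$.

- *For all $i\in H$, $|D_i/\bar d_i-1|\le X^{-1/5}$.* This follows from Chernoff's bound, since $\bar d_i\ge cX^{1/2}$ on $H$ and $|H|\le X^{3/2}$.
- *For all $i\in L$, $x_i'\le CX^{-1/2}$.* Choose an integer $u\asymp\tau X^{-1/2}$ with $u\ge2\mathrm e\max_L\bar d_i$. Then $\mathbb P(D_i\ge u)\le(\mathrm e\bar d_i/u)^u\le C\bar d_i2^{-u}$. These probabilities sum to $O(X^s2^{-u})$.
- *$|\sum_L(x_i'-x_i)|\le X^{1/2}$.* This sum is centered, with variance $\sum_ew_e\big(\sum_{i\in e\cap L}x_i/\bar d_i\big)^2\le CX^s/\tau^2\le C$.

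Assume all three. Let $v$ be either $x$ or $x'$, and put $v_0=\sum_Lv_i$. Every $e$ meeting $L$ has $v^e=O(X^{-1/2})$. So by (4), for each $i$ with $v_i>0$,
$$\frac{\bar d_i(v)}{v_i}=\sum_{\substack{T\subseteq H\setminus\{i\}\\|T|=s-1}}\frac{x^T}{1+1_{\{i\in H\}}x_ix^T}+\sum_{j=1}^{s-1}\sigma_{s-1-j}(x_{H\setminus\{i\}})\frac{v_0^j}{j!}+O(\tau X^{-1/2}).$$
This quantity has order $\tau$, and it changes by $O(\tau X^{-1/2})$ when $x$ is replaced by $x'$. Consequently $\bar d_i(x')=(1+O(X^{-1/5}))D_i$ whenever $D_i>0$.

The isolated vertices are exactly those with $x_i'=0$. Delete them and apply Corollary 7. This gives
$$\hat x_i=(1+O(X^{-1/5}))\,x_i'=(1+O(X^{-1/5}))\,x_iD_i/\bar d_i .$$
In particular $\hat x_i\le2K$ and $\sum\hat x_i\asymp X$, so $\sum D_i\asymp\bar M$. This proves the main assertion.

Part 1 follows because (2) has no positive solution when a degree is zero. Part 2 follows from the main assertion and Chernoff's bound. For Part 3, the MLE determines $d$ through (2), so it suffices to combine (1) with (3). ∎
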